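\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\KVol}{KVol}

\title{Algebraic intersections on surfaces made of convex polygons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a translation surface glued from convex polygons without acute angles, no polygon being glued to itself. Boulanger and Pasquinelli bounded the algebraic intersection of two closed curves on such a surface by the product of their lengths divided by the square of the shortest side, and described the cases of equality. We give a short, self-contained proof of their theorem. The case-by-case count of intersections is replaced by one charging argument, which rests on the fact that two lines meet only once.
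\end{abstract}

\section{Introduction}

Let $X$ be a closed oriented surface with a Riemannian metric, which may have conical points. How often two curves of given lengths can intersect on $X$ is measured by
\[
\KVol(X)=\Vol(X)\cdot\sup_{\gamma,\delta}\frac{\Int(\gamma,\delta)}{l(\gamma)l(\delta)}.
\]
Here $\gamma$ and $\delta$ are piecewise smooth closed curves, $\Int$ is the algebraic intersection and $l$ is the length. This invariant goes back to Massart \cite{Mas96} and was studied by Massart and Muetzel \cite{MM}. It equals $1$ on flat tori, and few other values are known.

Cheboui, Kessi and Massart \cite{CKM} began its study on translation surfaces with square-tiled examples. Boulanger, Lanneau and Massart \cite{BLM} computed it for the double regular polygons with an odd number of sides, by cutting saddle connections into pieces whose lengths and intersections can both be controlled. Boulanger adapted this method to regular polygons with an even number of sides \cite{Bou23} and to some surfaces with several singularities \cite{Bou25}. The most general result obtained in this way is due to Boulanger and Pasquinelli \cite{BP}. It concerns translation surfaces glued from polygons such that:
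\begin{itemize}
\item[(P1)] the polygons are convex, and all their angles lie in $[\pi/2,\pi]$;
\item[(P2)] no side is glued to a side of the same polygon.
\end{itemize}
Write $l_0$ for the length of the shortest side. Our purpose is to give a short proof of their theorem \cite[Theorem 1.3]{BP}, in the following form.

\begin{Theo}\label{theo:main}
Assume (P1) and (P2). Any two closed curves $\gamma,\delta$ on $X$ satisfy
\begin{equation}\label{eq:main}
\frac{\Int(\gamma,\delta)}{l(\gamma)l(\delta)}\leq\frac1{l_0^2}.
\end{equation}
For simple closed curves, equality holds exactly when $\gamma$ and $\delta$ are closed saddle connections through the same singularity and one of the following holds:
\begin{itemize}
\item[(a)] each is a side or a diagonal of length $l_0$, and $\Int(\gamma,\delta)=1$;
\item[(b)] they are crossing diagonals of length $\sqrt2\,l_0$, and $\Int(\gamma,\delta)=2$;
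\item[(c)] one is a side of length $l_0$, the other has length $2l_0$ and runs through exactly two polygons, and $\Int(\gamma,\delta)=2$.
\end{itemize}
If no polygon has a right angle, only (a) can occur, and both curves are sides.
\end{Theo}

The list of equality cases has to be read for simple curves, since running twice along $\gamma$ does not change the ratio. For arbitrary closed curves, we show that equality holds exactly when $\gamma$ and $\delta$ are concatenations of loops $\gamma_i$ and $\delta_j$ with every pair $(\gamma_i,\delta_j)$ in the list. In case (c), the statement of \cite{BP} also allows a diagonal in place of the side; we will see that this does not happen.

We keep the framework of \cite{BP}: the reduction to saddle connections, their decomposition into adjacent and non-adjacent segments, and the special role of odd saddle connections. The length and intersection estimates below are, in substance, also theirs. We prove all of them from scratch.

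What changes is mainly the count of intersections, which is the long part of the original proof \cite[\S\S3.3--3.4]{BP}, the only one we know of. There, runs of adjacent segments are classified by means of signs and short cylinders, and four kinds of runs are treated in turn, using pairings of segments and deformations of the curves. We instead \emph{mark} some segments of one saddle connection beforehand, so that both neighbours of an unmarked segment are marked, and we charge every crossing to a marked segment. Passing a crossing to the next polygon is the idea behind the ``configurations $\bigstar$'' of \cite{BP}. With the marking, each crossing is passed at most once, and the runs never have to be examined (Proposition~\ref{prop:count}). The borderline cases also become shorter: both refined length estimates come from one planar remark (Lemma~\ref{lem:foot}), and a short diagonal is compared with any odd saddle connection by a single argument with parallel lines.

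\subsection{KVol on Bouw-M\"oller surfaces}

Theorem~\ref{theo:main} was designed for the Bouw-M\"oller surfaces $S_{m,n}$ \cite{BM,Hooper}, which are glued from polygons $P(0),\dots,P(m-1)$. They satisfy (P1) and (P2) when $n\geq4$. Our count uses no condition on the angles, so it applies for $n=3$ as well, and we recover the following.

\begin{Theo}\label{theo:BM}
Let $m\geq2$, $n\geq3$ and $mn>6$. Then \eqref{eq:main} holds on $S_{m,n}$. Two simple closed curves, suitably oriented, give equality exactly when either $\gcd(m,n)=1$ and they are sides of length $l_0$ with non-zero algebraic intersection, or $n=4$, $m\equiv3 \pmod 4$ and they are the two diagonals of $P(0)$ or of $P(m-1)$.
\end{Theo}

This is \cite[Theorem 1.4]{BP} without the case $n=2$, for which that paper refers to \cite{BLM}. We do not revisit the results of \cite{BP} on Teichm\"uller disks.

\subsection{Organisation of the paper}

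Section~\ref{sec:prelim} fixes the vocabulary. Section~\ref{sec:convex} contains the whole proof of Theorem~\ref{theo:main}, and Section~\ref{sec:BM} that of Theorem~\ref{theo:BM}.

\section{Preliminaries}\label{sec:prelim}

From now on we rescale the metric so that $l_0=1$.

\subsection{Translation surfaces}

The surface $X$ is obtained from finitely many Euclidean polygons by gluing their sides in pairs by translations (see Remark~\ref{rk:general} for more general surfaces). Sides are closed segments, and every vertex counts as a singularity, even if its total angle is $2\pi$. A \emph{saddle connection} is a straight path between vertices with no vertex in its interior. It is a \emph{diagonal} if its interior lies in the interior of one polygon. A \emph{crossing} of two saddle connections $\alpha,\beta$ is a point where their interiors meet transversally, and $|\alpha\cap\beta|$ is the number of crossings.

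A non-contractible closed curve is freely homotopic to a shortest one, which is straight away from the vertices. If this geodesic avoids the vertices, it can be translated sideways until it meets one. So the class always has a shortest representative which is a concatenation of saddle connections.

\subsection{The polygonal decomposition}

A saddle connection $\alpha$ which is not a side is cut by the sides into \emph{segments} $\alpha_1,\dots,\alpha_k$. The same holds, cyclically, for a closed geodesic avoiding the vertices. By (P2), consecutive segments lie in different polygons, and no segment has both ends in the interior of the same side of $X$.

A segment is \emph{adjacent} if it joins interior points of two consecutive sides of its polygon. In particular, $\alpha_1$ and $\alpha_k$ are non-adjacent. An adjacent segment is the base of a triangle whose \emph{apex} is the common vertex of the two sides. Under (P1), the two base angles add up to at most $\pi/2$, so the segment is longer than both legs of the triangle.

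\section{KVol and convex polygons without acute angles}\label{sec:convex}

Throughout this section, $X$ satisfies (P1) and (P2).

\subsection{Outline of the proof}

As in \cite{BP}, the theorem is deduced from a statement on saddle connections.

\begin{Theo}\label{theo:sc}
Any two saddle connections $\alpha,\beta$ satisfy
\[
|\alpha\cap\beta|+1\leq l(\alpha)l(\beta).
\]
If equality holds, then every polygon containing a segment of $\alpha$ or $\beta$ has a right angle, and one of the following holds:
\begin{itemize}
\item[(a)] each of $\alpha,\beta$ is a side or a diagonal of length $1$;
\item[(b)] they are crossing diagonals of length $\sqrt2$;
\item[(c)] one is a side of length $1$, and the other consists of two segments of length $1$.
\end{itemize}
\end{Theo}

To prove it, we attach to each saddle connection an integer weight $w(\alpha)\leq l(\alpha)$ (\S\ref{sec:lengths}) and show that $|\alpha\cap\beta|\leq w(\alpha)w(\beta)$ (\S\ref{sec:count}). When the latter is an equality, the two saddle connections have enough spare length to pay for the term $+1$ (\S\ref{sec:end}).

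\begin{proof}[Proof of Theorem~\ref{theo:main} from Theorem~\ref{theo:sc}]
We may assume $\Int(\gamma,\delta)>0$. Take shortest representatives $\gamma'=\gamma_1\cdots\gamma_r$ and $\delta'=\delta_1\cdots\delta_s$ made of saddle connections, and push $\delta'$ slightly to its left. Each passage of $\delta'$ through a vertex becomes an arc turning around this vertex, which meets every ray from the vertex at most once. If it meets both the incoming and the outgoing ray of a passage of $\gamma'$, the two signs are opposite. So each of the $rs$ pairs of passages contributes at most $1$ to the intersection, and contributes nothing unless both passages are at the same vertex. Hence
\[
\Int(\gamma,\delta)\leq\sum_{i,j}\bigl(|\gamma_i\cap\delta_j|+1\bigr)\leq\sum_{i,j}l(\gamma_i)l(\delta_j)\leq l(\gamma)l(\delta).
\]

Suppose that equality holds. Then all passages are at one vertex, so the $\gamma_i$ and $\delta_j$ are loops. Every pair $(\gamma_i,\delta_j)$ is an equality case of Theorem~\ref{theo:sc}, and $\Int(\gamma_i,\delta_j)=l(\gamma_i)l(\delta_j)$ by bilinearity. Moreover $\gamma$ and $\delta$ are themselves shortest in their classes.

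Neither of them can avoid the vertices. Indeed, suppose that $\gamma$ does, and has $k$ segments. Then $l(\gamma)>k/2$ by Lemma~\ref{lem:pair} below. By (P2), $\gamma$ crosses a given side or segment at most $k/2$ times. Each $\delta_j$ is a side or has at most $l(\delta_j)$ segments, so $\Int(\gamma,\delta)\leq\frac k2\,l(\delta)<l(\gamma)l(\delta)$, a contradiction.

We can therefore take $\gamma'=\gamma$ and $\delta'=\delta$. If the curves are simple, then $r=s=1$. Conversely, the listed pairs give equality, and by bilinearity so do the concatenations described in the introduction.
\end{proof}

\subsection{Study of the lengths}\label{sec:lengths}

\subsubsection{Segments and weights}

Call a polygon a \emph{thin rectangle} if it is isometric to some $[0,L]\times[0,1]$. All its vertices then lie on the two horizontal edges.

\begin{Lem}\label{lem:polygon}
If $x$ and $y$ lie on disjoint sides of a polygon $P$, then $|xy|\geq1$. If $|xy|=1$, then $[x,y]$ is a side or $P$ is a thin rectangle.
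\end{Lem}

\begin{proof}
It suffices to consider a pair $x,y$ at minimal distance among such pairs, with $|xy|\leq1$. If $[x,y]\subset\partial P$, then it contains a whole side, so it is a side of length $1$.

Otherwise, every side containing $x$ is disjoint from every side containing $y$. Indeed, if two such sides shared a vertex $O$, then $x$ or $y$ would be the far end of its side, and the non-acute angle at $O$ would give $|xy|>1$. So $(x,y)$ is a local minimum of the distance on $\partial P\times\partial P$. The two angles between $[x,y]$ and $\partial P$ at $x$ are therefore at least $\pi/2$, and by convexity both are right. The same holds at $y$. We can thus translate $[x,y]$ perpendicularly, in either direction, through minimal pairs, until it lies in $\partial P$. Hence $P$ is a rectangle of width $|xy|$, and $|xy|=1$ by the first case.
\end{proof}

Since $P$ has at least four sides, the lemma applies when $x$ is a vertex and $y$ lies on a side not containing $x$. So \emph{every non-adjacent segment has length at least $1$}, with equality only in a thin rectangle.

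\begin{Lem}\label{lem:pair}
Two consecutive segments have total length greater than $1$. If both are adjacent, their apexes are the two ends of the side $e$ between them.
\end{Lem}

\begin{proof}
We may assume that both are adjacent. They leave their common endpoint in opposite directions, so their acute base angles face opposite ends of $e$. Each segment is longer than the leg of its triangle lying on $e$, and these two legs make up $e$.
\end{proof}

\begin{Def}
Going along a saddle connection $\alpha=\alpha_1\cup\dots\cup\alpha_k$, we \emph{mark} $\alpha_i$ if it is non-adjacent or if $\alpha_{i-1}$ was left unmarked. A \emph{block} is a marked segment, together with the preceding segment if that one is unmarked. The \emph{weight} $w(\alpha)$ is the number of marked segments. A side has weight $1$.
\end{Def}

The weight is the number $p_\alpha+q_\alpha$ of \cite{BP}. By construction, \emph{an unmarked segment is adjacent and lies between two marked segments}. Hence
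\begin{equation}\label{eq:k}
k\leq2w(\alpha)-1.
\end{equation}
We call $\alpha$ \emph{odd} if equality holds, that is, if the unmarked segments are exactly $\alpha_2,\alpha_4,\dots,\alpha_{k-1}$. With this convention diagonals are odd, and sides are not. A block is either a non-adjacent segment or a pair of consecutive segments, so
\begin{equation}\label{eq:w}
l(\alpha)\geq w(\alpha).
\end{equation}
Equality requires that $\alpha$ be a side of length $1$, or that all its segments be non-adjacent of length $1$.

\subsubsection{Odd saddle connections and short diagonals}

\begin{Lem}\label{lem:foot}
Let $O$ be an end of a side $e$, and let $y$ be a point of the plane at distance at least $1$ from $e$. Assume that $|Oy|\leq\sqrt2$ and that the angle $\psi$ between $[O,y]$ and $e$ is at most $\pi/2$. Then $y$ projects orthogonally into $e$. In particular $|Oy|\sin\psi\geq1$ and $\psi\geq\pi/4$.
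\end{Lem}

\begin{proof}
Choose coordinates with $O=(0,0)$, $(1,0)\in e$ and $y=(p,q)$, so that $p\geq0$. Then $1\leq(p-1)^2+q^2\leq3-2p$, so $p\leq1$.
\end{proof}

\begin{Lem}\label{lem:odd}
If $\alpha$ is odd and is not a diagonal, then $l(\alpha)>w(\alpha)+\sqrt2-1$.
\end{Lem}

\begin{proof}
Suppose first that $\alpha_3$ is non-adjacent. Let $O$ be the apex of $\alpha_2$. One base angle of $\alpha_2$ is at most $\pi/4$, say at the endpoint $x$ on the side $e$. Let $[x,y]$ be the segment, $\alpha_1$ or $\alpha_3$, on the other side of $e$. It is non-adjacent, so $y$ is at distance at least $1$ from $e$. The exterior angle at $x$ of the triangle $Oxy$ is at most $\pi/4$, so its angle at $O$ is less than $\pi/4$. By Lemma~\ref{lem:foot},
\[
\sqrt2<|Oy|\leq|Ox|+|xy|<l(\alpha_2)+|xy|.
\]
So the first two blocks have total length greater than $1+\sqrt2$, and each of the others has length at least $1$.

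Suppose now that $\alpha_3$ is adjacent, so that $k\geq5$. By Lemma~\ref{lem:pair}, the apexes $O$ of $\alpha_2$ and $O'$ of $\alpha_4$ are the far ends of the two sides joined by $\alpha_3$. By (P1) and the triangle inequality,
\[
\sqrt2\leq|OO'|<l(\alpha_2)+l(\alpha_3)+l(\alpha_4).
\]
The rest of $\alpha$ consists of $\alpha_1$, $\alpha_k$ and $w(\alpha)-3$ pairs of consecutive segments, so it has length at least $w(\alpha)-1$.
\end{proof}

The use of the smallest angle in the next proof is taken from \cite[\S3.5]{BP}.

\begin{Lem}\label{lem:diagonal}
Let $[A,C]$ be a diagonal of $P$ of length $a\leq\sqrt2$. Every other vertex of $P$ is at distance at least $1/a$ from the line $AC$. If some vertex is at distance exactly $1/a$, then $P$ has a right angle, and either $a=\sqrt2$ or $P$ is a thin rectangle.
\end{Lem}

\begin{proof}
Let $\psi$ be the smallest of the four angles between the diagonal and the sides at its ends, say the angle with the side $e$ at $A$. By convexity, all four angles lie in $[\psi,\pi-\psi]$. So the far ends of these four sides are at distance at least $\sin\psi$ from the line $AC$, and by convexity again so are all vertices other than $A$ and $C$. By Lemmas~\ref{lem:polygon} and~\ref{lem:foot}, $C$ projects to a point $F\in e$, and $a\sin\psi=|CF|\geq1$.

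In the case of equality we have $|CF|=1$, so $P$ is a thin rectangle or $[C,F]$ is a side. If it is a side, then $F$ is the other end of $e$, the angle of $P$ at $F$ is right, and $a^2=|AF|^2+1\geq2$.
\end{proof}

\subsection{Study of the intersections}\label{sec:count}

The following proof uses only (P2) and the convexity of the polygons.

\begin{Prop}\label{prop:count}
Any two saddle connections satisfy $|\alpha\cap\beta|\leq w(\alpha)w(\beta)$, with equality only if both are odd.
\end{Prop}

\begin{proof}
We may assume that $\alpha$ and $\beta$ cross, and by symmetry that $\beta$ is not a side. Let $\beta_1,\dots,\beta_h$ be its segments. If $\alpha$ is a side, each crossing is the common end of two segments of $\beta$, and no segment is used twice. By \eqref{eq:k},
\begin{equation}\label{eq:side}
|\alpha\cap\beta|\leq h/2<w(\beta).
\end{equation}

Otherwise, let $P_i$ be the polygon containing $\alpha_i$, and let $n_i$ be the number of segments of $\beta$ in $P_i$. Draw $P_i$ in the plane, and develop all of $\alpha$ along the line carrying $\alpha_i$. For $\beta_j\subset P_i$, the line carrying $\beta_j$ meets this line once. It therefore singles out at most one point of $\alpha$, which we call $z(i,j)$. We charge each crossing $p$ to a marked segment as follows.

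If $p$ lies on a marked segment $\alpha_i$, endpoints included, then $p=z(i,j)$ for some $j$, and we charge it to $\alpha_i$. If not, $p$ is interior to an unmarked segment $\alpha_i$. The segment $\beta_j$ through $p$ enters the triangle cut off by $\alpha_i$, so one of its ends is in the interior of a leg or at the apex.
\begin{itemize}
\item If it is in the interior of a leg, then $\alpha$ and $\beta$ both continue through this leg into the same polygon, along segments $\alpha_{i'}$ and $\beta_{j'}$ with $i'=i\pm1$. The two lines are unchanged, so $p=z(i',j')$. We charge $p$ to $\alpha_{i'}$, which is marked.
\item If it is at the apex, we call $p$ \emph{exceptional} and charge it to $\alpha_{i-1}$, which is marked. In this case $j=1$ or $j=h$. There is at most one such $p$ on $\alpha_i$, since only one line through the apex is parallel to $\beta$.
\end{itemize}

A marked segment $\alpha_i$ thus receives at most $n_i$ crossings of the form $z(i,j)$, and at most one exceptional crossing. By (P2) and \eqref{eq:k}, we have $n_i\leq\lceil h/2\rceil\leq w(\beta)$. If $\alpha_i$ receives an exceptional crossing, then $\beta_1$ or $\beta_h$ lies in $P_{i+1}\neq P_i$, so that $n_i\leq\lceil(h-1)/2\rceil\leq w(\beta)-1$. In both cases $\alpha_i$ receives at most $w(\beta)$ crossings, which proves the inequality.

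The last segment of $\alpha$ is marked and receives no exceptional crossing. Equality therefore forces $\lceil h/2\rceil=w(\beta)$, which by \eqref{eq:k} means that $\beta$ is odd. By symmetry, so is $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:sc}}\label{sec:end}

Write $N=|\alpha\cap\beta|$, $a=l(\alpha)$, $b=l(\beta)$, $w=w(\alpha)$ and $w'=w(\beta)$.

\subsubsection{The inequality}

\paragraph{Case 1: $N<ww'$.} Then $N+1\leq ww'\leq ab$ by \eqref{eq:w}.

\paragraph{Case 2: $N=ww'$.} Then $\alpha$ and $\beta$ are odd. If neither is a diagonal of length at most $\sqrt2$, then by Lemma~\ref{lem:odd}, with $\varepsilon=\sqrt2-1$,
\[
ab>(w+\varepsilon)(w'+\varepsilon)\geq ww'+2\varepsilon+\varepsilon^2=N+1.
\]
So assume that $\alpha$ is a diagonal of a polygon $P$, with $a\leq\sqrt2$. Then $\beta$ has $2N-1$ segments, and by (P2) those crossing $\alpha$ are $\beta_1,\beta_3,\dots,\beta_{2N-1}$. Unfold the polygons along $\beta$, with $\alpha$ horizontal and $\beta$ going up. We get $N$ copies of $P$, whose copies of $\alpha$ lie on horizontal lines $L_1,\dots,L_N$ of increasing heights. By Lemma~\ref{lem:diagonal}, $\beta$ starts at least $1/a$ below $L_1$ and ends at least $1/a$ above $L_N$.

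The apex $O_j$ of $\beta_{2j}$ is an end of the side through which $\beta$ leaves the $j$-th copy of $P$, so it lies on or above $L_j$. It is also an end of the side through which $\beta$ enters the next copy, so it lies on or below $L_{j+1}$. It cannot lie on both lines, so by Lemma~\ref{lem:diagonal} they are at least $1/a$ apart. The height gained by $\beta$ is therefore at least $(N+1)/a$, and $ab\geq N+1$.

\subsubsection{The cases of equality}

Suppose that $ab=N+1$.

In Case 1, we get $N=ww'-1$, $a=w$ and $b=w'$. So all segments of $\alpha$ and $\beta$ are marked, have length $1$ and lie in thin rectangles. If $w,w'\geq2$, every crossing comes from a pair $(\alpha_i,\beta_j)$ lying in one polygon. By (P2) this fails for at least two of the four pairs with $i,j\leq2$, giving $N\leq ww'-2$. So we may assume that $w=1$ and $N=w'-1$. If $w'=1$, we are in case (a). If $w'\geq2$, then $\alpha$ is not a diagonal: otherwise, by Lemma~\ref{lem:diagonal}, the first and last segments of $\beta$ would be too short to cross it, giving $N\leq w'-2$. So $\alpha$ is a side, and \eqref{eq:side} forces $w'=2$. This is case (c).

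In Case 2, $\beta$ is vertical and all the height estimates are equalities. If $N\geq2$, the height of $O_1$ is strictly between those of the ends of $\beta_2$, because the base angles are acute. Then $O_1$ lies on neither $L_1$ nor $L_2$, and these lines are at least $2/a$ apart, a contradiction. So $N=1$, $\beta$ is a diagonal of $P$ and $ab=2$. By Lemma~\ref{lem:diagonal}, $P$ has a right angle, and either $a=b=\sqrt2$ or $P$ is a thin rectangle. In a thin rectangle, two perpendicular diagonals have vectors $(t,1)$ and $(-1/t,1)$. Then $2=ab=|t|+1/|t|$, so again $a=b=\sqrt2$. This is case (b), and the proof is complete. \qed

\begin{Rema}\label{rk:general}
The proof covers the two extensions mentioned in \cite{BP}. Directions were only used up to sign, so nothing changes for half-translation surfaces. If there are infinitely many polygons, let $l_0$ be the infimum of the side lengths, assumed positive. Theorem~\ref{theo:sc} is unaffected, since it involves only the polygons met by $\alpha$ and $\beta$. To reduce to it, perturb each curve so that it crosses finitely many sides transversally, and minimise its length over the positions of the crossing points on these sides.
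\end{Rema}

\section{The case of Bouw-M\"oller surfaces}\label{sec:BM}

We use the description of Hooper \cite{Hooper}, scaled so that $l_0=1$. Put $s_i=\sin(i\pi/m)/\sin(\pi/m)$. The polygon $P(i)$ is the equiangular $2n$-gon whose sides have lengths $s_i$ and $s_{i+1}$ alternately. Sides of the first kind are glued to $P(i-1)$, and those of the second kind to $P(i+1)$. As $s_0=s_m=0$, the polygons $P(0)$ and $P(m-1)$ are regular $n$-gons, and their sides are the only ones of length $1$.

For $n\geq4$, Theorem~\ref{theo:main} applies. The surface $S_{3,3}$ is a flat torus of area $2\sqrt3>1$, so \eqref{eq:main} is strict on it. This leaves $n=3$ and $m\geq4$.

\subsection{The surfaces \texorpdfstring{$S_{m,3}$}{S(m,3)}}

Here $P(0)$ and $P(m-1)$ are equilateral triangles. They are glued to hexagons with sides $1$ and $s_2=2\cos(\pi/m)\geq\sqrt2$, in which a unit side is at distance at least $s_2$ from the sides disjoint from it.

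Call a segment in a hexagon \emph{long} if it meets the interior of a unit side at an angle in $[\pi/3,2\pi/3]$, and \emph{steep} at that end if the angle is in the open interval. Base angles in a hexagon are less than $\pi/3$, so a long segment is non-adjacent and has length at least $\sqrt2$. Every segment $\tau$ in a triangle is continued by a long one. Indeed, either $\tau$ comes from a vertex and is continued steeply, or its base angles add up to $2\pi/3$.

\begin{Lem}\label{lem:triangle}
If $\alpha$ has a segment in a triangle, then $l(\alpha)>w(\alpha)+1/4$.
\end{Lem}

\begin{proof}
A block of length less than $1$ contains a segment $\tau$ in a triangle. We claim that it has length at least $\sqrt3/2$ and that $\tau$ is continued steeply. This is clear if $\tau$ comes from a vertex. Otherwise the block consists of $\tau$, in a triangle $OO'T$, and of an adjacent segment across $[O,O']$, with apex $O'$ say. Then $\tau$ has apex $O$, and its base angle on $[O,O']$ is less than $\pi/3$. Its other base angle therefore lies in $(\pi/3,2\pi/3)$. The other side of the hexagon at $O'$ extends $[T,O']$, so the block joins the line $OT$ to a point further from this line than $O'$. This proves the claim.

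Two unit sides of a hexagon make an angle $\pi/3$, so no segment is steep at both ends. If $d$ blocks are shorter than $1$, then at least $\max(d,1)$ blocks contain a long segment. Hence $l(\alpha)-w(\alpha)\geq(\sqrt2-1)-(1-\sqrt3/2)>1/4$.
\end{proof}

The results of \S\ref{sec:lengths} apply to the saddle connections with no segment in a triangle. So \eqref{eq:w} always holds, with equality only for unit sides. An odd saddle connection is either a diagonal of a hexagon, of length at least $\sqrt3$, or has weight $w\geq2$ and length greater than $w+1/4$. For two odd saddle connections this gives $l(\alpha)l(\beta)>w(\alpha)w(\beta)+1$. By Proposition~\ref{prop:count}, Theorem~\ref{theo:sc} holds on $S_{m,3}$, with equality only for unit sides.

The passage to closed curves is as before, except for the step excluding a closed geodesic $\gamma$ which avoids the vertices. Each crossing of $\gamma$ with a given unit side $e$ is an end of a segment $\tau$ in a triangle. This segment is continued by a long one across $e$ if the angle of $\gamma$ with $e$ is in $[\pi/3,2\pi/3]$, and at its other end if not. Distinct crossings give distinct long segments, so $\gamma$ crosses $e$ at most $l(\gamma)/\sqrt2$ times, and cannot give equality.

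\subsection{The cases of equality}

The only polygons with a right angle are the unit squares $P(0)$ and $P(m-1)$ for $n=4$. In a unit square, a segment coming from a vertex is longer than $1$. So equality can only come from two unit sides, or from the two diagonals of one of these squares.

Number the corners of $P(0)$ counterclockwise modulo $n$. Turning counterclockwise around a vertex from the corner $j$, we sweep corners of $P(0),P(1),\dots,P(m-1),\dots,P(1)$. We return to $P(0)$ after an angle
\[
2\,\frac{(n-2)\pi}{n}+2(m-2)\frac{(n-1)\pi}{n}\equiv-\frac{2\pi m}{n}\pmod{2\pi},
\]
hence at the corner $j-m$. So the sides of $P(0)$ are closed exactly when $\gcd(m,n)=1$. For $n=4$, the two diagonals are loops at the same vertex exactly when $m$ is odd. If $m\equiv3\pmod4$, the corners come in the same cyclic order as on the square torus, and the algebraic intersection of the diagonals is $\pm2$. If $m\equiv1\pmod4$, the order is reversed and it is $0$. The same holds for $P(m-1)$, and Theorem~\ref{theo:BM} follows. \qed

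\begin{thebibliography}{CKM21}

\bibitem[BLM24]{BLM}
J.~Boulanger, E.~Lanneau and D.~Massart,
\emph{Algebraic intersection for a family of Veech surfaces},
Ann. H. Lebesgue \textbf{7} (2024), 787--821.

\bibitem[BM10]{BM}
I.~Bouw and M.~M\"oller,
\emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents},
Ann. of Math. \textbf{172} (2010), no.~1.

\bibitem[Bou23]{Bou23}
J.~Boulanger,
\emph{Algebraic intersection, lengths and Veech surfaces},
arXiv:2309.17165.

\bibitem[Bou25]{Bou25}
J.~Boulanger,
\emph{Algebraic interaction strength for translation surfaces with multiple singularities},
arXiv:2509.05210.

\bibitem[BP24]{BP}
J.~Boulanger and I.~Pasquinelli,
\emph{Algebraic intersections on Bouw-M\"oller surfaces, and more general convex polygons},
arXiv:2409.01711.

\bibitem[CKM21]{CKM}
S.~Cheboui, A.~Kessi and D.~Massart,
\emph{Algebraic intersection for translation surfaces in a family of Teichm\"uller disks},
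Bull. Soc. Math. France \textbf{149} (2021), 613--640.

\bibitem[Hoo13]{Hooper}
W.~P.~Hooper,
\emph{Grid graphs and lattice surfaces},
Int. Math. Res. Not. (2013), no.~12, 2657--2698.

\bibitem[Mas96]{Mas96}
D.~Massart,
\emph{Normes stables des surfaces},
PhD thesis, \'Ecole Normale Sup\'erieure de Lyon, 1996.

\bibitem[MM14]{MM}
D.~Massart and B.~Muetzel,
\emph{On the intersection form of surfaces},
Manuscripta Math. \textbf{143} (2014), 19--49.

\end{thebibliography}
\end{document}
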